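\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\card}[1]{\lvert #1\rvert}

\title[Asymptotic Rigidity of Powers of Young's Lattice]
{Asymptotic Rigidity of Powers of Young's Lattice\\
and Stanley's Rankwise Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Stanley conjectured that $Y^r$, the $r$th power of Young's lattice, has the smallest ranks of any $r$-differential poset. For $r\geq3$ this was recently disproved by exchanging a few elements of rank four. We show that, for each $r$, such an exchange can succeed in only finitely many ranks. Fix $r\geq1$. If an $r$-differential poset $P$ first differs from $Y^r$ in rank $n$, then
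\[
  \card{P_n}\geq\card{(Y^r)_n}+\Bigl(\frac16-o(1)\Bigr)n,
\]
and at least $(\frac1{12}-o(1))n^2$ elements of $(Y^r)_n$ have been replaced. Both constants are best possible for every $r$. It follows that $Y^r$ is a strict local minimum for the lexicographic order on rank functions, and that it is determined by its rank function together with finitely many initial ranks. The conjecture itself remains open for $r=1$ and $r=2$.
\end{abstract}

\maketitle

\section*{Introduction}

How small can a rank of an $r$-differential poset be? Stanley raised this question in~\cite[Problem~6]{Stanley1988} and proposed the answer
\begin{equation}\label{eq:stanley}
  \card{P_n}\geq\card{(Y^r)_n}\qquad(n\geq0);
\end{equation}
see also~\cite[Question~17]{StanleyZanello2012}. The corresponding upper bound is a theorem of Byrnes~\cite{Byrnes2012}. Dai, Deng, Shi, Wu and Yang~\cite{DaiEtAl2026} refuted \eqref{eq:stanley} for $r\geq3$. They keep $Y^3$ through rank three and exchange thirteen elements of rank four for twelve others. Their example raises a basic question. Is the failure of \eqref{eq:stanley} an accident of low rank, or can $Y^r$ be improved in the same way in arbitrarily high ranks? For $r=1$ and $r=2$, a single such improvement would disprove the conjecture.

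We answer this question for every $r$. In high rank, every possible exchange makes the rank strictly larger. The least possible increase in rank $n$ is asymptotic to $n/6$, and the least number of elements that must be exchanged is asymptotic to $n^2/12$. Nothing is assumed about the form or the size of the exchange.

The proof shows that an exchange cannot stay local. Let $K$ be the largest number of lower covers of a discarded element. If $K$ is bounded, the exchange spreads over a whole family of diagrams with $K$ long rows and columns, and new elements with a single lower cover are forced along the boundary of this family. If $K$ is large, we determine the exchange near every diagram with many corners, and then count by discharging. Exchanges of this kind were used earlier by Stanley and Zanello~\cite[Section~2]{StanleyZanello2012}, whose description of two consecutive ranks by a hypergraph is our starting point. Our extremal example applies Wagner's reflection construction~\cite[Proposition~6.1]{Stanley1988} inside a sublattice.

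The main result is stated in Section~\ref{sec:main}, and Section~\ref{sec:blocks} studies an exchange at one diagram. Sections~\ref{sec:small} and~\ref{sec:large} treat bounded and large $K$. Section~\ref{sec:sharp} gives the extremal example and completes the proof.

\section{Departures from \texorpdfstring{$Y^r$}{Y\^{}r} and the main result}\label{sec:main}

\begin{definition}
Let $r\geq1$. A locally finite graded poset $P=\bigsqcup_{n\geq0}P_n$ with a least element is \emph{$r$-differential} if
\begin{enumerate}
  \item[\textup{(D1)}] two distinct elements of one rank have as many common upper covers as common lower covers;
  \item[\textup{(D2)}] every element has exactly $r$ more upper covers than lower covers.
\end{enumerate}
We say that $P$ \emph{departs from $Y^r$ at rank $n$} if $P_{\leq n-1}\cong(Y^r)_{\leq n-1}$ and $P_{\leq n}\not\cong(Y^r)_{\leq n}$.
\end{definition}

Ranks are finite, so by K\H{o}nig's lemma every $r$-differential poset not isomorphic to $Y^r$ departs from it at some rank $n$. We fix any identification of the ranks below $n$. As in~\cite{DaiEtAl2026}, the \emph{block} $B_z$ of an element $z$ of rank $n$ is its set of lower covers. A block of $Y^r$ in rank $n$ is \emph{lost} if it is not a block of $P$.

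\begin{theorem}\label{thm:main}
Fix $r\geq1$ and let $n\to\infty$. Among the $r$-differential posets $P$ that depart from $Y^r$ at rank $n$,
\begin{enumerate}
  \item[\textup{(a)}] the least value of $\card{P_n}-\card{(Y^r)_n}$ is $\bigl(\frac16+o(1)\bigr)n$;
  \item[\textup{(b)}] the least number of lost blocks is $\bigl(\frac1{12}+o(1)\bigr)n^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:local}
For each $r\geq1$ there is an integer $N$ with the following property. If an $r$-differential poset $P\not\cong Y^r$ agrees with $Y^r$ through rank $N$, then the two rank functions differ, and $\card{P_n}>\card{(Y^r)_n}$ at the first rank where they do. In particular, $Y^r$ is the only $r$-differential poset that extends $(Y^r)_{\leq N}$ and has at most $\card{(Y^r)_n}$ elements in every rank $n$.
\end{corollary}

The general bound $\card{P_n}\gg n^ae^{2\sqrt{rn}}$ of~\cite{StanleyZanello2012} is smaller than $\card{(Y^r)_n}$ by a factor exponential in $\sqrt n$. Neither it nor the bounds on rank differences in~\cite{Miller2013,GaetzVenkataramana2020,NazirShah2026} determine the sign of the difference in part~(a).

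\section{The blocks at the rank of departure}\label{sec:blocks}

Until Section~\ref{sec:sharp}, $r$ is fixed and $P$ departs from $Y^r$ at a rank $n\geq9$. Implied constants may depend on $r$.

\subsection{Corners and moves}

We regard an element $\lambda$ of $Y^r$ as a \emph{diagram}: a set of cells forming $r$ Young diagrams, called its components, drawn in English notation. Its removable cells are its \emph{corners}, and $d(\lambda)$ is their number. There are $d(\lambda)+r$ addable cells.

The \emph{width} of a corner is the amount by which its row is longer than the next row. Its \emph{height} is defined in the same way from its column, and its \emph{length} is the larger of the two. If all corners have length at most $M$, then
\begin{equation}\label{eq:size}
  \card{\lambda}\leq\bigl(d(\lambda)M\bigr)^2.
\end{equation}

An addable cell \emph{touches} a corner if it lies immediately to the right of it or immediately below it. The cell to the right of a corner is addable exactly when the height is $1$, and the cell below exactly when the width is $1$. Let $k(a)$ be the number of corners touched by the addable cell $a$, and let $k(x)$ be the number of addable cells touching the corner $x$. Both are at most $2$, and
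\begin{equation}\label{eq:degree}
  d(\lambda+a)=d(\lambda)+1-k(a),\qquad d(\lambda-x)=d(\lambda)+1-k(x).
\end{equation}
A \emph{notch} is an addable cell with $k(a)=2$. It lies between two consecutive corners of a component, so at most $m-1$ notches have both their corners in a given set of $m\geq1$ corners.

Grouping equal rows cuts a diagram with $j$ corners into $j$ rectangles. The divisor bound therefore gives, for fixed $j\geq1$ and $\varepsilon>0$,
\begin{equation}\label{eq:few}
  \card{\{\lambda\in(Y^r)_n:d(\lambda)\leq j\}}=O(n^{j-1+\varepsilon}).
\end{equation}

Diagrams of size $n-1$ are called \emph{vertices}, and two vertices are \emph{adjacent} if they have a common lower cover. The neighbours of a vertex $\lambda$ are the diagrams $\lambda-x+a$, where $x$ is a corner and $a$ is an addable cell not touching $x$. We call such a pair $(x,a)$ a \emph{move} at $\lambda$ and identify it with the neighbour. A move changes $d$ by at most $2$. Two moves at $\lambda$ are adjacent exactly when they share their corner or their addable cell. Hence pairwise adjacent moves all share a corner or all share an addable cell.

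\subsection{Lost blocks and new blocks}

By (D1) and (D2), both for $P$ and for $Y^r$, the vertices of a block are pairwise adjacent, every adjacent pair lies in exactly one block, and a vertex $\lambda$ lies in exactly $d(\lambda)+r$ blocks. The blocks of $Y^r$ in rank $n$ are distinct sets. From the list of blocks of $P$, delete one copy of each block of $Y^r$ that is not lost, and call the remaining blocks \emph{new}. Put
\[
  \Delta=\card{P_n}-\card{(Y^r)_n}=\#\{\text{new blocks}\}-\#\{\text{lost blocks}\}.
\]
Every vertex lies in as many new blocks as lost blocks, and the two families cover the same adjacent pairs. A vertex is \emph{active} if it lies in a lost block. An addable cell $a$ of a vertex $\lambda$ is \emph{open} if $B_{\lambda+a}$ is lost, and \emph{closed} otherwise. Thus the number of new blocks through $\lambda$ equals the number of open cells, and these blocks partition the moves $(x,a)$ with $a$ open.

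Let $K$ be the largest size of a lost block.

\begin{lemma}\label{lem:K}
We have $K\geq3$.
\end{lemma}

\begin{proof}
Suppose $K\leq2$. If all new blocks also had size at most $2$, the new and lost families would coincide. So some new block contains three vertices. They do not lie in one block of $Y^r$, since that block would be lost. They are therefore $\mu+a$, $\mu+b$, $\mu+c$ for a diagram $\mu$ of size $n-2$. The blocks of $\mu+a+b$, $\mu+a+c$ and $\mu+b+c$ are lost, so these diagrams have only two corners each. Hence each corner of $\mu$ is touched by two of $a,b,c$. Then $\mu$ has at most three corners, all of length $1$, and $n-2\leq6$, a contradiction.
\end{proof}

\subsection{The new blocks through one vertex}

A new block through $\lambda$ is an \emph{$x$-fan} if it contains at least one move and all its moves have corner $x$. It is an \emph{$a$-fragment} if it contains at least two moves and all have addable cell $a$; it is then a proper subset of $B_{\lambda+a}$. Every new block through $\lambda$ is a fan, a fragment or the singleton $\{\lambda\}$.

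\begin{lemma}[Fan lemma]\label{lem:fan}
Let $\lambda$ be active, with $d=d(\lambda)\geq\min(K,4)$. Then one of the following holds.
\begin{enumerate}
  \item[\textup{(i)}] There is an $x$-fan for every corner $x$. In particular, at least $d$ cells are open.
  \item[\textup{(ii)}] We have $d=K=3$, and exactly two cells are open. They touch a common corner and are not both notches.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be the set of open cells, let $O'$ consist of those $a\in O$ that have no $a$-fragment, and let $t$ be the number of fans. There are $\card{O}$ new blocks through $\lambda$, so $t\leq\card{O'}$. Since $d\geq3$, every open cell occurs in a move. If $t=0$, every open cell would need at least two fragments, which is too many. Thus $1\leq t\leq\card{O'}$.

A corner $x$ that is not touched by all the cells of $O'$ has an $x$-fan. This proves (i) when $\card{O'}\geq3$. If $\card{O'}=j\in\{1,2\}$, at most $3-j$ corners are touched by all the cells of $O'$, so
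\[
  d-(3-j)\leq t\leq j.
\]
Hence $d=3$, which forces $K=3$, and exactly $3-j$ corners are touched by all the cells of $O'$. A fragment has at least three vertices and is a proper subset of a lost block, so there are no fragments and $O=O'$. If $j=1$, the only new block through $\lambda$ would equal the only lost block through $\lambda$. So $j=2$. If both open cells were notches, each would occur in one move, and these two moves would not be adjacent. The two lost blocks would then again be blocks of $P$.
\end{proof}

\section{Exchanges with bounded blocks}\label{sec:small}

In this section $K\geq3$ is fixed and $n$ is large in terms of $K$ and $r$.

\begin{proposition}\label{prop:small}
We have
\[
  \Delta\geq(1-o(1))\frac{n^{K-2}}{K!\,(K-3)!},
\]
and at least $(1-o(1))\,n^{K-1}/(K!\,(K-1)!)$ blocks are lost.
\end{proposition}

\subsection{Lengthening the corners}

Call a diagram $\nu$ of size $n$ \emph{extreme} if $B_\nu$ is lost and $d(\nu)=K$.

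\begin{lemma}\label{lem:thin}
Every corner of an extreme diagram has width $1$ or height $1$.
\end{lemma}

\begin{proof}
Otherwise, removing that corner gives an active vertex with $K+1$ corners. It has at least $K+1$ open cells by Lemma~\ref{lem:fan}, and at most $K$ notches. By \eqref{eq:degree}, an open cell that is not a notch gives a lost block of size at least $K+1$.
\end{proof}

\begin{lemma}\label{lem:long}
For every $M\geq2$ and all sufficiently large $n$, some extreme diagram has all its corners of length at least $M$.
\end{lemma}

\begin{proof}
We show by induction on $j\leq K$ that, for every $M$ and all large $n$, some extreme diagram has $j$ corners of length at least $M$. The case $j=1$ follows from \eqref{eq:size}.

Let $1\leq j<K$ and put $T=(K+r)K^2M^2+1$. Take an extreme diagram with $j$ corners of length at least $M+2T$, and mark them. Transposing a component is an automorphism of $Y^r$, so we may assume that one marked corner has width at least $M+2T$. Call its row the \emph{source}. We perform the following step $T$ times.

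Remove the last cell of the source and move its mark one cell to the left. By Lemma~\ref{lem:thin} and \eqref{eq:degree}, the result is an active vertex $\lambda$ with $K$ corners. We claim that $\lambda$ has an open cell $a$ that is not a notch and touches no marked corner. In case (i) of Lemma~\ref{lem:fan}, at least $K$ cells are open. At most $j$ of them touch a marked corner, and at most $K-j-1$ others are notches. In case (ii), take an open cell that is not a notch. The only corner it touches has length $1$ and is unmarked. This proves the claim. Now pass to $\lambda+a$, which is extreme by \eqref{eq:degree} and the maximality of $K$.

The marked cells remain corners. A step changes their lengths by at most $2$, so these stay at least $M$. No cell is added to the source. Thus the $T$ added cells are distinct and lie outside the initial diagram.

Suppose that after every step all unmarked corners have length less than $M$. A newly added cell is an unmarked corner. Its row index exceeds by at most $KM$ that of the nearest marked corner above it in its component, taken to be $0$ if there is none. Marked corners stay in their rows, so cells are added in at most $(K+r)KM$ rows. Likewise, its column index exceeds by at most $KM$ that of the nearest marked corner below it, again taken to be $0$ if there is none. The column index of that marked corner never increases, and its initial value is smaller than the column index of the added cell. Each row therefore receives at most $KM$ cells. This contradicts the choice of $T$, so at some step there are $j+1$ corners of length at least $M$.
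\end{proof}

\subsection{Sheets}

A vertex is \emph{regular} if it has $K$ corners and $k(x)=1$ for each of them.

\begin{lemma}\label{lem:regular}
Let $\lambda$ be an active vertex with $K$ corners, none of length $1$. Then $\lambda$ is regular, exactly $K$ addable cells touch a corner, and these are the open cells. For each corner $x$, the vertex $\lambda$ and all the moves $(x,a)$ with $a$ open form a new block.
\end{lemma}

\begin{proof}
Case (i) of Lemma~\ref{lem:fan} applies, so at least $K$ cells are open. Each touches a corner, by the maximality of $K$, and each corner is touched at most once. This gives the first assertions. There are then exactly $K$ new blocks through $\lambda$, namely one fan for each corner.
\end{proof}

Choose integers $p_i,q_i\geq0$ for $1\leq i\leq r$, with total sum $K$. The corresponding \emph{sheet} consists of the diagrams whose $i$th component is a $p_i\times q_i$ rectangle, with a partition $\alpha^i$ of at most $p_i$ parts attached on the right and the conjugate of a partition $\beta^i$ of at most $q_i$ parts attached below. The first $p_i$ rows and first $q_i$ columns of the components are the $K$ \emph{lines} of the sheet. The \emph{gap} of a line is the corresponding difference $\alpha^i_s-\alpha^i_{s+1}$ or $\beta^i_s-\beta^i_{s+1}$. We number the lines and write $\pm e_j$ for lengthening or shortening line $j$ by one cell. A vertex of the sheet with all gaps at least $2$ is regular, and the cells touching its corners are those that lengthen a line.

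\begin{lemma}\label{lem:sheet}
There is a sheet in which every vertex with all gaps at least $2$ is active.
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:long} with $M=3$. Call a corner \emph{wide} if its height is $1$, and \emph{tall} otherwise; a tall corner has width $1$. Suppose that, going down a component, a tall corner $x$ is followed directly by a wide corner $x'$. The active vertex $\nu-x'$ has $K$ corners, none of length $1$, and in it $k(x)=0$. This contradicts Lemma~\ref{lem:regular}. Thus the wide corners precede the tall ones in each component, and $\nu$ lies in a sheet with all gaps at least $3$.

Let $V$ be the set of vertices of this sheet with all gaps at least $2$. It contains the lower covers of $\nu$, which are active. By Lemma~\ref{lem:regular}, a neighbour in $V$ of an active vertex of $V$ is active. It remains to see that $V$ is connected. Subtracting $2$ from every gap identifies $V$ with the set of order ideals of one size in a disjoint union of strips. Given two such ideals $I\neq J$, remove from $I$ a maximal cell of $I\setminus J$ and add a minimal cell of $J\setminus I$. This move brings $I$ closer to $J$.
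\end{proof}

\subsection{Singletons on the boundary}

Fix this sheet. After transposing and renumbering, we may assume that line $K$ is row $p_i$ of some component $i$. A \emph{boundary diagram} is a diagram of the sheet in which line $K$ has gap $0$ and all other gaps are at least $7$. Its corners are the ends of lines $1,\dots,K-1$. Its addable cells are the $K-1$ cells that lengthen these lines, and $r$ \emph{inner} cells, one per component, that touch no corner. The inner cells are the same for all boundary diagrams. One of them, $f$, lengthens line $K$.

\begin{lemma}\label{lem:singleton}
Let $\lambda$ be a boundary diagram of size $n-1$ whose first $K-1$ gaps are at least $8$. Then $\{\lambda\}$ is a new block.
\end{lemma}

\begin{proof}
We first prove a claim. \emph{If $\mu$ is a boundary diagram of size $n-2$, $b$ is an inner cell, and $y=\mu+b$ is active, then}
\begin{equation}\label{eq:spine}
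  \{\mu+e_1,\dots,\mu+e_{K-1},\,\mu+b\}
\end{equation}
\emph{is a new block.}

The vertex $y$ has $K$ corners, and only $b$ has length $1$. An open cell must touch a corner. So it either lengthens one of the first $K-1$ lines, or is one of the two cells $b',b''$ touching $b$. In both cases of Lemma~\ref{lem:fan}, one of $b',b''$ is open, say $b'$. Then $y+b'-e_1$ is active and has $K$ corners, none of length $1$. Lemma~\ref{lem:regular}, applied to its corner $b'$, gives the new block
\[
  \{y-e_1+e_j:1\leq j\leq K-1\}\cup\{y-e_1+b'\}.
\]
If $b''$ were also open, we would obtain a second block sharing $K-1\geq2$ vertices with this one. So $b''$ is closed, case (i) holds, and the other $K$ candidate cells are all open. The new blocks through $y$ are therefore one fan for each corner. The $b$-fan is \eqref{eq:spine}, which proves the claim.

Now let $1\leq j\leq K-1$ and $\mu=\lambda-e_j$. The vertex $\mu+2e_K-e_1$ has all gaps at least $2$. By Lemmas~\ref{lem:sheet} and~\ref{lem:regular}, the block of $\mu+2e_K$ is lost, so $\mu+f$ is active. The claim with $b=f$ gives $K-1$ new blocks through $\lambda$, one for each $j$. Together they contain all moves at $\lambda$ that lengthen a line of the sheet. In particular, the $K$ cells that lengthen a line are open.

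No inner cell $b\neq f$ is open at $\lambda$. Otherwise $\mu+b$ would be active, and the claim would give a second block containing $\mu+e_1$ and $\mu+e_2$. Thus there are exactly $K$ new blocks through $\lambda$, and the one not yet found contains no move.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The sums of $\card{B}$ and of $\binom{\card{B}}2$ are the same over the new blocks as over the lost blocks. With $g(s)=(s-K)(s-K+1)$, it follows that
\begin{equation}\label{eq:quadratic}
  K(K-1)\Delta=\sum_{B\text{ new}}g(\card{B})-\sum_{B\text{ lost}}g(\card{B}).
\end{equation}
Only blocks of size at most $K-2$ contribute to the second sum, so it is $o(n^{K-2})$ by \eqref{eq:few}. The terms of the first sum are nonnegative, and $g(1)=(K-1)(K-2)$.

Consider tuples of partitions whose numbers of parts have prescribed bounds with sum $j$. Sorting weak compositions shows that at least $\binom{m+j-1}{j-1}/j!$ such tuples have total size $m$. Taking $j=K-1$ and $m=n-O(1)$, we see that Lemma~\ref{lem:singleton} gives at least $(1-o(1))\,n^{K-2}/((K-1)!\,(K-2)!)$ new singletons. Substitution in \eqref{eq:quadratic} proves the first bound. Every diagram of size $n$ in the sheet with all gaps at least $3$ has a lost block, so the same count with $j=K$ proves the second.
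\end{proof}

\section{Exchanges with large blocks}\label{sec:large}

Put
\[
  D=100(r+1)^2,\qquad A=5D+25,\qquad K_0=2rA+D+3.
\]

\begin{proposition}\label{prop:large}
If $K>K_0$ and $n$ is large in terms of $r$ alone, then $\Delta\geq n^2$ and at least $n^2$ blocks are lost.
\end{proposition}

\subsection{Vertices with many corners}

Write $C(\lambda)$ for the set of closed cells of $\lambda$.

\begin{lemma}\label{lem:structure}
Let $\lambda$ be active with $d=d(\lambda)\geq D/2$, let $x$ be a corner, and put $\mu=\lambda-x$.
\begin{enumerate}
  \item[\textup{(i)}] The active vertices covering $\mu$ form a new block $R_\mu$. It consists of $\lambda$ and the moves $(x,a)$ with $a$ open.
  \item[\textup{(ii)}] We have $\card{C(\lambda)}\leq r$. The new blocks through $\lambda$ are the $d$ blocks given by \textup{(i)} and $r-\card{C(\lambda)}$ singletons.
  \item[\textup{(iii)}] If $c\in C(\lambda)$ does not touch $x$, then $c\in C(\lambda')$ for all $\lambda'\in R_\mu$.
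\end{enumerate}
\end{lemma}

\begin{proof}
An active vertex with $d'\geq4$ corners lies in $d'+r$ blocks of $P$ and has a fan for every corner. Hence its moves with any one corner lie in at most $r+1$ blocks.

At least $d-1>(r+1)^2$ moves at $\lambda$ have corner $x$, so some block $B$ contains at least $r+2$ of them. This block is new, and its vertices are active and cover $\mu$. A vertex $\lambda'\notin B$ that covers $\mu$ is adjacent to all members of $B$, by moves that share a corner. These moves lie in different blocks, since two blocks share at most one vertex. As $d(\lambda')\geq4$, the vertex $\lambda'$ is not active. Finally, a move $(x,a)$ with $a$ open is active, and a move in a new block has $a$ open. This proves (i).

The $d$ blocks from (i) contain all moves with an open cell, and $\lambda$ lies in $d+r-\card{C(\lambda)}$ new blocks. This gives (ii). In (iii), the vertex $\mu+c$ is inactive by (i). It lies in $B_{\lambda'+c}$, so that block is not lost.
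\end{proof}

Call an active vertex \emph{tight} if it has at least $D$ corners and exactly $r$ closed cells.

\begin{lemma}\label{lem:tight}
Adjacent tight vertices have the same closed cells. If $\lambda$ is active and not tight, and $d(\lambda)\geq D$, then each block $R_{\lambda-x}$ contains at most one tight vertex.
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2$ be adjacent and tight, and put $\nu=\lambda_1\cup\lambda_2$. The block $B_\nu$ is lost, by Lemma~\ref{lem:structure}(i). Choose a corner $z$ of $\nu$ that lies in $\lambda_1\cap\lambda_2$ and is touched by no cell of $C(\lambda_1)\cup C(\lambda_2)$. At most $4r+2$ corners are excluded, so this is possible. The vertex $\nu-z$ is active. By Lemma~\ref{lem:structure}(iii), the set $C(\nu-z)$ contains both $C(\lambda_1)$ and $C(\lambda_2)$. It has at most $r$ elements, so $C(\lambda_1)=C(\lambda_2)$.

If $\lambda_1,\lambda_2\in R_\mu$, their $r$ common closed cells are addable to $\mu=\lambda_1\cap\lambda_2$. By Lemma~\ref{lem:structure}(iii), they are closed at every vertex of $R_\mu$. This proves the second assertion.
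\end{proof}

\subsection{Discharging}

Let $H$ be the number of active vertices with at least $D+2$ corners. The first rows and first columns of the components are the $2r$ \emph{axes}. A diagram has exactly one addable cell on each axis.

\begin{lemma}\label{lem:discharge}
We have $\Delta\geq H/n-O(n^{D+1})$.
\end{lemma}

\begin{proof}
Give each active vertex $\lambda$ the charge
\[
  \sum_{\substack{B\text{ new}\\ \lambda\in B}}\frac1{\card{B}}
  -\sum_{\substack{B\text{ lost}\\ \lambda\in B}}\frac1{\card{B}}.
\]
The total charge is $\Delta$.

An addable cell lies on two axes only if its component is empty. Hence the $r$ closed cells of a tight vertex $\lambda$ miss some axis. Call the first such axis, in a fixed order, \emph{the axis of $\lambda$}. By Lemma~\ref{lem:tight}, adjacent tight vertices have the same axis. Put
\[
  \theta(\ell)=\frac{1}{16r}\Bigl(1+\frac{\ell}{n}\Bigr).
\]
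For each tight $\lambda$, let $a$ be the addable cell on its axis, and let $\ell$ be the number of cells of $\lambda$ on that axis. The cell $a$ is open. Every neighbour of the form $\lambda-x+a$ pays $\lambda$ the amount
\begin{equation}\label{eq:payment}
  \theta(\ell+1)-\frac1{d(\lambda+a)}-\frac1{\card{R_{\lambda-x}}}.
\end{equation}
At an active vertex with $d\geq D$ corners, the lost blocks and the blocks $R_\mu$ have sizes between $d-1$ and $d+r+1$. So each payment lies between $0$ and $1/(8r)$.

We show that an active vertex $\lambda$ with $d=d(\lambda)\geq D+2$ ends with charge at least $1/n$.

\smallskip
\emph{Case 1: $\lambda$ is not tight.} It lies in a new singleton, so its initial charge is at least
\[
  1+\frac d{d+r+1}-\frac{d+r}{d-1}\geq\frac12.
\]
It pays only tight members of blocks $R_{\lambda-x}$ with $x$ on an axis. By Lemma~\ref{lem:tight} there are at most $2r$ of these, so it keeps at least $1/4$.

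\smallskip
In the remaining cases $\lambda$ is tight, so it has exactly $d$ open cells and lies in no new singleton. Let $a$ and $\ell$ be as above, and let $O$ be the set of the $d-1$ open cells other than $a$. Every vertex that $\lambda$ pays has the same axis as $\lambda$. It is therefore obtained from $\lambda$ by moving a corner that lies on this axis.

\smallskip
\emph{Case 2: $a$ touches no corner.} Then no corner lies on the axis, and $\lambda$ pays nothing. It receives $d$ payments, and $d(\lambda+a)=d+1$. Its final charge is
\[
  d\,\theta(\ell+1)-1-\sum_{b\in O}\frac1{d(\lambda+b)}\geq\frac d{16r}-2\geq1.
\]

\emph{Case 3: $a$ touches a corner $x_0$.} Then $d(\lambda+a)=d$. Put $R=R_{\lambda-x_0}$. After receiving its $d-1$ payments, $\lambda$ has charge
\[
  (d-1)\theta(\ell+1)+\frac1{\card{R}}-1-\sum_{b\in O}\frac1{d(\lambda+b)}.
\]
Let $O'$ be the set of cells of $O$ that do not touch $x_0$, so that $\card{O'}=\card{R}-1$. By \eqref{eq:payment}, $\lambda$ pays at most
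\[
  \sum_{b\in O'}\Bigl(\theta(\ell)-\frac1{d(\lambda+b)}-\frac1{\card{R}}\Bigr),
\]
since all these terms are nonnegative. It keeps at least
\[
  (d-1)\bigl(\theta(\ell+1)-\theta(\ell)\bigr)
  +\sum_{b\in O\setminus O'}\Bigl(\theta(\ell)-\frac1{d(\lambda+b)}\Bigr)
  \geq\frac{d-1}{16rn}\geq\frac1n.
\]

A vertex with at most $D+1$ corners lies in boundedly many blocks and has boundedly many neighbours. Its final charge is therefore at least $-O(1)$. By \eqref{eq:few} there are $O(n^{D+1})$ such vertices, and the lemma follows.
\end{proof}

\subsection{Producing active vertices}

\begin{lemma}\label{lem:many}
If $K>K_0$ and $n$ is large in terms of $r$, then $H\geq n^{D+3}$.
\end{lemma}

\begin{proof}
Take an active vertex $\lambda$ with $d=d(\lambda)\geq K_0$. Recall that a move with an open cell leads to an active vertex.

Suppose first that $d\geq n^{1/4}$. For any set $X$ of $A$ corners, remove the cells of $X$ in $A$ moves. In each move, add an open cell that is outside $X$ and touches no remaining cell of $X$. At least $d-2A$ cells are open and at most $3A$ are excluded, so this is possible. The final vertex $\lambda'$ is active, has at least $d-2A$ corners, and satisfies $\lambda\setminus\lambda'=X$. Hence $H\geq\binom dA\geq n^{D+3}$.

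Now suppose that $d<n^{1/4}$. By \eqref{eq:size}, after a transposition some corner has width at least $\frac12n^{1/4}$. Call its row the source, and put $m=\lfloor n^{1/5}\rfloor$. A \emph{band} consists of the first $A$ rows, or of the first $A$ columns, of a component. There are $2r$ bands, and each contains at most $A$ corners.

Given the current vertex, a band, and a partition $\alpha$ with at most $A-1$ parts and size at most $m$, make the following \emph{attempt}. Take the first $A-1$ rows or columns of the band, skipping the source if it is one of them. Lengthen them in turn by $\alpha_1,\alpha_2,\dots$ cells, moving one cell at a time from the end of the source. Stop, with failure, if the next cell to be added is closed.

Treat the bands one after another, starting from $\lambda$. If some attempt in the present band fails, carry it out up to the point of failure, and go on to the next band from the vertex reached.

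At most $2rm$ moves are made in succession, so the corner of the source always has width greater than $A+2$. Thus every cell to be added is addable, lies outside the source, and does not touch its corner. So the steps are indeed moves, and every vertex reached is active. Each corner of $\lambda$ outside the bands and the source remains a corner, so every vertex reached has at least $K_0-2rA-1=D+2$ corners. By Lemma~\ref{lem:structure}(iii), a closed cell found in a failed attempt stays closed during all later moves.

Suppose there is a failure in every band. Then the last vertex has a closed cell in each band. Some component has a corner outside both of its bands, and in that component no addable cell lies in both bands. This gives at least $r+1$ closed cells, contrary to Lemma~\ref{lem:structure}(ii).

So in some band every attempt succeeds. Different partitions $\alpha$ give different vertices, and hence $H\gg m^{A-1}\gg n^{D+4}$.
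\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Lemmas~\ref{lem:discharge} and~\ref{lem:many} give $\Delta\geq n^{D+2}-O(n^{D+1})$. A lost block has at most $n$ vertices, so at least $H/n$ blocks are lost.
\end{proof}

\section{The extremal exchange for every \texorpdfstring{$r\geq1$}{r >= 1}}\label{sec:sharp}

\begin{lemma}[Partial reflection]\label{lem:reflection}
Let $Q$ be the set of diagrams contained in a fixed, possibly infinite, diagram. Suppose each $\lambda\in Q_{n-1}$ has $u(\lambda)\geq d(\lambda)$ upper covers in $Q$. Delete the elements of $Q_n$ from $(Y^r)_{\leq n}$. For each $\mu\in Q_{n-2}$, insert an element whose block is the set of upper covers of $\mu$ in $Q$. For each $\lambda\in Q_{n-1}$, insert $u(\lambda)-d(\lambda)$ elements with block $\{\lambda\}$. If $Q_n$ is nonempty, the result is the initial segment of an infinite $r$-differential poset.
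\end{lemma}

\begin{proof}
The set $Q$ is closed under union and intersection. So the deleted blocks and the inserted blocks both cover each adjacent pair in $Q_{n-1}$ once, and no other pair. Both families contain each $\lambda\in Q_{n-1}$ exactly $u(\lambda)$ times, and no inserted block is empty. Hence (D1) and (D2) hold in all ranks below $n$. By~\cite[Proposition~6.1]{Stanley1988}, a finite graded poset of rank $n$ with a least element and this property extends to an $r$-differential poset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:K}, $K\geq3$. Apply Proposition~\ref{prop:small} to each of the finitely many values $3\leq K\leq K_0$, and Proposition~\ref{prop:large} to all larger values. The weakest bounds occur at $K=3$, where they are $(1-o(1))n/6$ and $(1-o(1))n^2/12$.

For sharpness, let $Q$ consist of the diagrams contained in the first three rows of the first component. Then $u(\lambda)-d(\lambda)$ is $1$ if $\lambda$ has at most two rows, and $0$ otherwise. There are $n/2+O(1)$ vertices of the first kind in $Q$, and $\card{Q_m}=(m+3)^2/12+O(1)$. Lemma~\ref{lem:reflection} therefore gives a poset with
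\[
  \Delta=\card{Q_{n-2}}-\card{Q_n}+\frac n2+O(1)=\frac n6+O(1).
\]
For large $n$ it departs from $Y^r$ at rank $n$, and it has at most $\card{Q_n}=n^2/12+O(n)$ lost blocks.
\end{proof}

Corollary~\ref{cor:local} follows by choosing $N$ so that the minimum in Theorem~\ref{thm:main}(a) is positive for all $n>N$.

\begin{remark}
The rank beyond which every departure has $\Delta>0$ must grow with $r$. Let $r\geq3$, and let $Q\cong\{0,1,2\}^r$ consist of the diagrams whose components are rows of length at most $2$. An element of $Q_r$ has equally many coordinates $0$ and $2$, so $u=d$ on $Q_r$. Also $\card{Q_{r-1}}=\card{Q_{r+1}}$. Thus Lemma~\ref{lem:reflection} with $n=r+1$ gives $\Delta=0$. This is a true departure, because $(1,\dots,1,0)$ becomes the bottom of an interval of length two with $r\geq3$ middle elements, and $Y^r$ has no such interval.
\end{remark}

Theorem~\ref{thm:main} controls the rank of departure, and only when that rank is large; we have not tried to make the threshold small. It gives no information about the ranks after the departure. In particular, it does not decide \eqref{eq:stanley} for $r=1$ or $r=2$, nor whether \eqref{eq:stanley} holds in every $r$-differential poset once $n$ is large in terms of $r$.

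\section*{Statement on AI use and verification}
This paper was written by an AI system. The proofs use no computer calculation, and they have not been checked by a human referee.

\begin{thebibliography}{9}

\bibitem{Byrnes2012}
P.~Byrnes, \emph{Structural aspects of differential posets}, Ph.D. thesis, University of Minnesota, 2012.

\bibitem{DaiEtAl2026}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets}, arXiv:2607.22988, 2026.

\bibitem{GaetzVenkataramana2020}
C.~Gaetz and P.~Venkataramana, \emph{Path counting and rank gaps in differential posets}, Order \textbf{37} (2020), 279--286.

\bibitem{Miller2013}
A.~R. Miller, \emph{Differential posets have strict rank growth: a conjecture of Stanley}, Order \textbf{30} (2013), 657--662.

\bibitem{NazirShah2026}
S.~Nazir and S.~W.~A. Shah, \emph{Rank growth in differential posets}, arXiv:2612.38670, 2026.

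\bibitem{Stanley1988}
R.~P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

\bibitem{StanleyZanello2012}
R.~P. Stanley and F.~Zanello, \emph{On the rank function of a differential poset}, Electron. J. Combin. \textbf{19} (2012), no.~2, Paper~13.

\end{thebibliography}

\end{document}
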